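\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IO}{\mathrm{I}\Omega}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\ph}{{{}^{\mathfrak p}h}}
\newcommand{\pH}{{{}^{\mathfrak p}\CH}}
\newcommand{\pt}{{{}^{\mathfrak p}\tau}}

\begin{document}
\title[On ordinary cohomology and Lagrangian fibrations]{On ordinary cohomology, mixed coefficients, and Lagrangian fibrations of singular symplectic varieties}
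\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felisetti, Shen, and Yin showed that the perverse numbers of the intersection cohomology of a Lagrangian fibered irreducible symplectic variety with $b_2\geq 5$ are deformation invariants. We extend this to ordinary cohomology, to the cohomology of the regular part, and to every complex built from the constant sheaf by the standard operations along the symplectic strata. The result holds for all projective primitive symplectic varieties. We also compute these perverse numbers from the mixed Hodge structure. The identity ``perverse = Hodge'' fails for ordinary cohomology, and we prove a corrected identity on every projective symplectic variety. The main new tool describes the perverse filtration of a mixed complex by cup product with an ample class.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

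All varieties are complex.

\subsection{Symplectic varieties and their natural complexes}
A normal variety $M$ is \emph{symplectic} if $M_{\mathrm{reg}}$ carries a closed non-degenerate $2$-form $\sigma$ which extends to a resolution. A projective symplectic variety is \emph{primitive} if $H^1(M,\CO_M)=0$ and $\sigma$ spans the reflexive $2$-forms. Irreducible symplectic varieties are primitive. The \emph{strata} of $M$ are the connected components of the regular parts of $M$, $\mathrm{Sing}\,M$, $\mathrm{Sing}\,\mathrm{Sing}\,M$, and so on.

We call an object $K$ of Saito's category $D^b\MHM(M)$ \emph{natural} if it is obtained from $\BQ_M$ by a finite sequence of the following operations:
\begin{enumerate}
\item[(i)] shifts, direct sums, tensor products, and Verdier duality;
\item[(ii)] the perverse truncations $\pt_{\leq a}$ and $\pt_{\geq a}$;
\item[(iii)] $u_!u^*$, where $u:U\hookrightarrow M$ is a locally closed union of strata.
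\end{enumerate}
By duality, $Ru_*u^*$, $Ru_*u^!$, and $R\CH om$ also preserve natural complexes. Thus the groups $H^*(M,K)$ include
\[
H^*(M,\BQ),\quad H^*(M_{\mathrm{reg}},\BQ),\quad H^*(\mathrm{Sing}\,M,\BQ),\quad H^*(U,\BQ),\quad H^*_c(U,\BQ).
\]
They also include $\IH^*(M,\BQ)$, by Lemma \ref{lem:tate}.

\subsection{Perverse filtrations and Lagrangian fibrations}
Let $M$ be projective of dimension $2n$. A \emph{Lagrangian fibration} $\pi:M\to B$ is a surjective morphism with connected fibers onto a normal projective variety of dimension $n$, such that $\sigma$ vanishes on a general fiber. For $K\in D^b\MHM(M)$ and $i,j\in\BZ$, we set
\begin{gather*}
P_iH^d(M,K)=\mathrm{Im}\left\{H^d(B,\pt_{\leq n+i}R\pi_*K)\to H^d(M,K)\right\},\\
\ph^{i,j}(\pi,K)=\dim\Gr^P_iH^{i+j}(M,K).
\end{gather*}
For $K=\IC_M[-2n]$ these are the perverse numbers of \cite{FSY}. We need a second filtration, which does not involve $\pi$:
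\[
S^sH^d(M,K)=\mathrm{Im}\left\{H^d(M,\pt_{\leq 2n-s}K)\to H^d(M,K)\right\}.
\]
It is a decreasing filtration by mixed Hodge substructures. For a mixed Hodge structure $V$ we write $h^{p,q}(V)=\dim\Gr_F^p\Gr^W_{p+q}V_\BC$.

\begin{thm}\label{thm1}
Let $M$ be a projective primitive symplectic variety with a Lagrangian fibration $\pi:M\to B$, and let $K$ be a natural complex on $M$.
\begin{enumerate}
\item[(a)] Let $\pi':M'\to B'$ be another such fibration. Assume that there is a homeomorphism $M\to M'$ mapping strata onto strata; this holds if $M'$ is a locally trivial deformation of $M$. Let $K'$ be built on $M'$ by the corresponding sequence of operations. Then
\[
\ph^{i,j}(\pi,K)=\ph^{i,j}(\pi',K').
\]
\item[(b)] The perverse numbers are given by
\begin{equation}\label{formula}
\ph^{i,j}(\pi,K)=\sum_{s}\ \sum_{p-q=j-i-s}h^{p,q}\left(\Gr_S^sH^{i+j}(M,K)\right).
\end{equation}
\end{enumerate}
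\end{thm}

Theorem 0.1 (a) of Felisetti--Shen--Yin \cite{FSY} is deformation invariance for the single complex $K=\IC_M[-2n]$, with $M$ irreducible and $b_2(M)\geq5$. For that complex only $s=0$ occurs, and (\ref{formula}) reduces to the identity in \cite[Question 0.3]{FSY}. By \cite[Section 2.1 and Lemma 2.2]{FSY}, this identity implies parts (b,c,d) of their theorem. Hence Theorem \ref{thm1} contains all of \cite[Theorem 0.1]{FSY}. Our concern is the case where $K$ is not pure, so that neither the decomposition theorem nor hard Lefschetz applies to $K$.

\subsection{Perverse = Hodge for ordinary cohomology}
For constant coefficients we can drop primitivity as well.

\begin{thm}\label{thm2}
Let $M$ be any projective symplectic variety with a Lagrangian fibration $\pi:M\to B$.
\begin{enumerate}
\item[(a)] The formula (\ref{formula}) holds for $K=\BQ_M$.
\item[(b)] The symmetry $\ph^{i,j}(\pi,\BQ_M)=\ph^{j,i}(\pi,\BQ_M)$ holds for all $i+j=d$ if and only if $H^d(M,\BQ)$ is pure of weight $d$. In that case $\ph^{i,j}(\pi,\BQ_M)=h^{i,j}(H^d(M,\BQ))$ for $i+j=d$.
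\end{enumerate}
\end{thm}

The correction by $s$ is necessary. Section \ref{sec:ex} gives a primitive symplectic sixfold with $\ph^{0,3}(\pi,\BQ)\geq233$, although $\Gr_F^0H^3=\Gr_F^3H^3=0$. It also shows that Theorem \ref{thm1} (a) fails with $\BF_2$-coefficients, even for nonsingular varieties. We do not treat general natural complexes on non-primitive varieties.

\subsection{Relation to earlier work}
For irreducible symplectic manifolds, ``perverse = Hodge'' is due to Shen--Yin \cite{SY}; see also \cite{HM}. Schnell \cite{Sc} proved a sheaf-theoretic version that needs neither compactness nor irreducibility. In the singular case, intersection cohomology was treated in \cite{FSY}, by Tighe \cite{Ti1} for isolated singularities, and by Xin \cite{Xi} in the presence of a symplectic resolution. The coefficients in all these works are pure.

The proof in \cite{FSY} rests on a theorem of de Cataldo--Migliorini \cite{dCM1}: for pure coefficients, the perverse filtration is the monodromy filtration of the pullback $L$ of an ample class on $B$. This is false for mixed coefficients. There is a description by flags of linear sections \cite{dCM2}, but it involves the map $\pi$ and not just the class $L$.

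In Section \ref{sec1} we show that the description by $L$ becomes correct on a weight complex, in the sense of Gillet--Soul\'e \cite{GS} and Bondarko \cite{Bo}. Section \ref{sec2} computes the analogous filtration for $\sigma$, using ideas of Tighe \cite{Ti2} and Xin \cite{Xi}. It then remains to move $L$ to a symplectic form. Section \ref{sec3} does this with the orthogonal group of $H^2$, following the strategy of \cite{FSY,HM}. Section \ref{sec4} does it with Hamiltonian vector fields.

\section{Perverse filtrations of mixed complexes}\label{sec1}

In this section $X$ is an arbitrary projective variety. Our references for Hodge modules are \cite{Sa1,Sa2}. Cohomology groups are complexified when needed.

\subsection{Monodromy filtrations}
For a nilpotent operator $\gamma$ on a finite-dimensional vector space $V$, put
\[
N^t_\gamma V=\sum_{a,b\geq0,\ a-b\geq t}\mathrm{Im}(\gamma^a)\cap\mathrm{Ker}(\gamma^{b+1}).
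\]
This is the unique finite decreasing filtration such that $\gamma N^t\subset N^{t+2}$ and $\gamma^t:\Gr^{-t}\to\Gr^t$ is bijective for all $t\geq0$. The formula shows that linear maps commuting with $\gamma$ preserve $N_\gamma$.

Let $E\in D^b\MHM(X)$ be pure. A class $\gamma\in H^2(X,\BC)$ acts on $H^*(X,E)$, and $N_\gamma$ is a filtration by graded subspaces. Since $E\simeq\bigoplus_a\pH^a(E)[-a]$, hard Lefschetz gives, for an ample class $\beta$,
\begin{equation}\label{pure}
N^t_\beta H^d(X,E)=\mathrm{Im}\left\{H^d(X,\pt_{\leq d-t}E)\to H^d(X,E)\right\}.
\end{equation}

\subsection{Weight towers}
A \emph{weight tower} of $K\in D^b\MHM(X)$ is a sequence of distinguished triangles
\[
K_{w-1}\to K_w\to E_w\xrightarrow{+1},\qquad w\in\BZ,
\]
with $E_w$ pure of weight $w$, with $K_w=0$ for $w\ll0$, and with $K_w=K$ for $w\gg0$. The following facts belong to the formalism of \cite{Bo}.

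\begin{lem}\label{lem:tower}
\begin{enumerate}
\item[(i)] Every $K$ has a weight tower with
\[
E_w\simeq\bigoplus_a\Gr^W_{w+a}\pH^a(K)[-a].
\]
\item[(ii)] A morphism $K\to K'$ extends to a morphism between any given weight towers of $K$ and $K'$.
\end{enumerate}
\end{lem}

\begin{proof}
There are no nonzero morphisms from a complex of weights $\leq w$ to one of weights $>w$ \cite[Section 4.5]{Sa2}. So a triangle $E'\to C\to E\to E'[1]$ splits if $E$ and $E'$ are pure of weights $w\leq w'$. Now $K$ is an iterated extension of the objects $\Gr^W_{w+a}\pH^a(K)[-a]$. By the octahedral axiom we may interchange adjacent factors until the weights increase, and then merge the factors of equal weight. This proves (i).

For (ii), use descending induction. Given $K_{w+1}\to K'_{w+1}$, the composition $K_w\to E'_{w+1}$ vanishes. We obtain a map $K_w\to K'_w$, and hence a morphism of triangles.
\end{proof}

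The group $H^d(X,E_w)$ is pure of weight $d+w$. Therefore the spectral sequence of a weight tower degenerates at the second page, and $\Gr^W_{d+w}H^d(X,K)$ is the cohomology of
\begin{equation}\label{wc}
H^{d-1}(X,E_{w+1})\to H^d(X,E_w)\to H^{d+1}(X,E_{w-1}).
\end{equation}
For $\gamma\in H^2(X,\BC)$, we \emph{define} the filtration $N_\gamma$ on $\Gr^WH^d(X,K)$ as the one induced by $N_\gamma H^d(X,E_w)$ on these subquotients. By Lemma \ref{lem:tower} (ii), it is independent of the tower and functorial in $K$. In general it differs from the monodromy filtration of $\gamma$ acting on $\Gr^WH^*(X,K)$.

\begin{thm}\label{thm:mixed}
For every $K\in D^b\MHM(X)$ and every ample class $\beta$, we have
\[
N^t_\beta\Gr^WH^d(X,K)=\Gr^W\mathrm{Im}\left\{H^d(X,\pt_{\leq d-t}K)\to H^d(X,K)\right\}.
\]
\end{thm}

\begin{proof}
Put $K'=\pt_{\leq d-t}K$ and $K''=\pt_{>d-t}K$. The sequence
\[
\Gr^WH^d(X,K')\to\Gr^WH^d(X,K)\to\Gr^WH^d(X,K'')
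\]
is exact, and both maps preserve $N_\beta$. The terms of the tower of $K'$ from Lemma \ref{lem:tower} (i) lie in perverse degrees $\leq d-t$. By (\ref{pure}), $N^t_\beta$ is the whole of the first group. In the same way, $N^t_\beta$ vanishes on the third group. Hence in the middle group, $N_\beta^t$ contains the image of the first map and lies in the kernel of the second.
\end{proof}

We apply this to a Lagrangian fibration $\pi:M\to B$. Let $L$ be the pullback of an ample class on $B$, and let $\eta$ be an ample class on $M$. As $R\pi_*$ takes weight towers to weight towers, Theorem \ref{thm:mixed} on $B$ and on $M$ gives
\begin{align}
\Gr^WP_iH^d(M,K)&=N_L^{d-n-i}\,\Gr^WH^d(M,K),\label{PN}\\
\Gr^WS^sH^d(M,K)&=N_\eta^{d-2n+s}\,\Gr^WH^d(M,K).\label{SN}
\end{align}
Write
\[
m^{t,d}_\gamma(K)=\dim\Gr^t_{N_\gamma}\Gr^WH^d(M,K).
\]
Then (\ref{PN}) says that
\begin{equation}\label{Pm}
\ph^{i,j}(\pi,K)=m_L^{j-n,\,i+j}(K).
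\end{equation}

\section{The filtration of a symplectic form}\label{sec2}

In this section we compute $m_\sigma^{t,d}(K)$ for natural $K$. We assume neither primitivity nor the existence of a fibration.

\subsection{Strata}\label{sec:strata}
Symplectic singularities are rational and Gorenstein. If $M$ is projective, it follows that $H^2(M,\BQ)$ is pure, that $H^{0,2}(M)=H^2(M,\CO_M)$, and that $H^{2,0}(M)$ is the space of reflexive $2$-forms.

We use Kaledin's structure theorem \cite[Theorem 2.3]{Ka}, with the analytic splitting of \cite[Theorem A.1]{KaS}. Every stratum $\Sigma$ has even dimension, and the normalization of $\overline\Sigma$ is symplectic. Near a point of $\Sigma$, the variety $M$ is a product $Y\times D$ of a symplectic analytic variety $Y$ and a polydisc $D\subset\Sigma$, with $\sigma=\sigma_Y+\sigma_D$. In particular, the strata form a Whitney stratification, and $\sigma$ pulls back to the symplectic form of $\Sigma$.

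Let $Z$ be the normalization of $\overline\Sigma$ in a connected finite \'etale cover of $\Sigma$. It is quasi-\'etale over the normalization of $\overline\Sigma$, so it has canonical singularities and is again symplectic. Its symplectic form is the pullback of $\sigma$ under the finite map $\nu:Z\to M$.

\subsection{Intersection complexes}
We first need two facts about the pure pieces of a natural complex. For a symplectic analytic variety $Y$ of dimension $2m$, put
\[
\IO^p=\Gr^F_{-p}\mathrm{DR}(\IC_Y)[p-2m].
\]
The following properties are standard; see \cite{Sa1,KeS}.
\begin{enumerate}
\item[(1)] We have $\CH^q(\IO^p)=0$ for $p+q>2m$.
\item[(2)] The dual $(\IO^p)^\vee=R\CH om(\IO^p,\omega_Y)$ is isomorphic to $\IO^{2m-p}$.
\item[(3)] For a projective resolution $f:\widetilde Y\to Y$, the complex $\IO^p$ is a direct summand of $Rf_*\Omega^p_{\widetilde Y}$.
\item[(4)] At each point $y$ there is a spectral sequence
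\[
E_1^{p,q}=\CH^q(\IO^p)_y\Longrightarrow\CH^{p+q-2m}(\IC_Y)_y\otimes\BC.
\]
\end{enumerate}
By (3), the wedge product on $\widetilde Y$ gives morphisms
\begin{equation}\label{wedge}
\sigma^k:\IO^{m-k}\to\IO^{m+k},\qquad 1\leq k\leq m,
\end{equation}
which are isomorphisms on $Y_{\mathrm{reg}}$.

Step 1 below is a form of Xin's criterion \cite[Theorem 1.1]{Xi}. Tighe \cite{Ti2} obtained the vanishing range of Step 2 for isolated singularities, and treated (\ref{wedge}) for $k=m-1$.

\begin{lem}\label{lem:van}
If $y$ lies on a stratum of codimension $2c>0$, then
\begin{equation}\label{van}
\CH^q(\IO^p)_y=0\quad\text{whenever } q\geq c \text{ or } q>p.
\end{equation}
Moreover, the morphisms (\ref{wedge}) are isomorphisms.
\end{lem}

\begin{proof}
\emph{Step 1: (\ref{wedge}) is an isomorphism on any open set where (\ref{van}) holds.} Suppose that its cone $C$ is nonzero there. Take a component of the support of $C$, of codimension $e$. Its general point $y$ lies on a stratum of codimension $2c$, with $0<2c\leq e$. By (\ref{van}) and (2),
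\[
\CH^q(C)_y=0\ \text{ for } q\geq c,\qquad \CH^q(C^\vee)_y=0\ \text{ for } q\geq c+1.
\]
Localize $\CO_{Y,y}$ at the prime ideal of the component. Then $C$ has nonzero cohomology of finite length, and $H^q(C)$ is Matlis dual to $H^{e-q}(C^\vee)$. The latter vanishes for $q\leq c-1$. So all the cohomology of $C$ vanishes, a contradiction.

We now prove (\ref{van}) by induction on $m$. On a product $Y'\times D$ with a polydisc, we have $\IO^p=\bigoplus_{p'\leq p}\IO^{p'}_{Y'}\boxtimes\Omega_D^{p-p'}$. So (\ref{van}) holds along the strata of positive dimension. Let $y$ be a zero-dimensional stratum, so that $c=m$. By Step 1, (\ref{wedge}) is an isomorphism on a punctured neighborhood of $y$.

\emph{Step 2: $E_1^{p,q}=0$ if $p<q$ and $p+q<2m$.} Write $p=m-k$, so that $m-k<q<m+k$. Let $A$ and $A'$ be the stalks of $\IO^{m-k}$ and $\IO^{m+k}$ at $y$. Let $U$ be the punctured spectrum of $(\CO_{Y,y},\mathfrak m)$. By local duality and (2), $H^q_{\mathfrak m}(A)$ is dual to $H^{2m-q}(A')$, which is zero by (1). Hence
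\[
H^q(A)\to H^q(U,A)\xrightarrow{\ \simeq\ }H^q(U,A')
\]
is injective. This map factors through $H^q(A')$, which is also zero by (1).

\emph{Step 3: $E_1^{p,q}=0$ if $p\leq q$ and $p+q=2m$.} The differentials leaving this position vanish by (1). Those arriving come from the positions $(p-r,q+r-1)$ with $r\geq1$, which are zero by Step 2. Thus $E_1^{p,q}=E_\infty^{p,q}$. This is a subquotient of $\CH^0(\IC_Y)_y\otimes\BC=0$.

By (1) and Steps 2 and 3, $E_1^{p,q}\neq0$ forces $q\leq p$ and $q<m$. This proves (\ref{van}), and Step 1 now applies to all of $Y$.
\end{proof}

\begin{lem}\label{lem:IC}
Let $Z$ be a projective symplectic variety of dimension $2m$.
\begin{enumerate}
\item[(i)] Cup product gives isomorphisms $\sigma^k:\IH^{m-k,q}(Z)\to\IH^{m+k,q}(Z)$.
\item[(ii)] A stalk $\CH^{r-2m}(\IC_Z)_z$ is zero for odd $r$, and has Hodge type $(r/2,r/2)$ for even $r$.
\end{enumerate}
\end{lem}

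\begin{proof}
Part (i) is the hypercohomology of (\ref{wedge}). For (ii), put $b=\lceil r/2\rceil$. By (\ref{van}) and (4), every class in the stalk comes from $F_{-b}\mathrm{DR}(\IC_Z)$. The adjunction map $\IC_Z\to i_{z*}i_z^*\IC_Z$ respects the filtered de Rham complexes. So the mixed Hodge structure on the stalk is equal to its $F^b$. By Hodge symmetry, its types $(p,q)$ satisfy $p,q\geq b$. They also satisfy $p+q\leq r$, because $\IC_Z$ is pure of weight $2m$.
\end{proof}

\subsection{Tate complexes}
Let $M$ be a projective symplectic variety of dimension $2n$. We call $K\in D^b\MHM(M)$ a \emph{Tate complex} if every simple constituent of every $\pH^a(K)$ has the form $\IC_{\overline\Sigma}(\CL)$. Here $\Sigma$ is a stratum, and $\CL$ is a variation of Hodge structure on $\Sigma$ of some type $(k,k)$ with finite monodromy. Such a constituent is a direct summand of $\nu_*\IC_Z(-k)$, with $\nu:Z\to M$ as in Section \ref{sec:strata}.

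\begin{lem}\label{lem:tate}
Natural complexes are Tate complexes. Moreover, $\pt_{\geq2n}\BQ_M\simeq\IC_M[-2n]$.
\end{lem}

\begin{proof}
Consider the following condition on $K$:
\begin{itemize}
\item[$(*)$] on each stratum, the cohomology sheaves of $K$ are local systems whose weight-graded pieces have types $(k,k)$ and finite monodromy.
\end{itemize}
Both $(*)$ and the Tate condition define triangulated subcategories. We claim that they agree.

A constituent $\IC_{\overline\Sigma}(\CL)$ as above is constructible along the strata. By Lemma \ref{lem:IC} (ii), its cohomology sheaves on a stratum are polarizable variations of types $(k',k')$. They contain lattices, coming from the integral intersection complex of a lattice in $\CL$. Hence they have finite monodromy, and Tate complexes satisfy $(*)$.

For the converse, use induction on the support. Let $K$ satisfy $(*)$, and let $u:\Sigma\hookrightarrow M$ be a stratum that is open in its support. Then $K$ is an iterated extension of shifts of sheaves $u_!\CL$, and of a complex with smaller support satisfying $(*)$. The cone of $u_!\CL[\dim\Sigma]\to\IC_{\overline\Sigma}(\CL)$ also satisfies $(*)$ and has smaller support. This proves the claim.

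Now $\BQ_M$ satisfies $(*)$, and $(*)$ is preserved by tensor products and by $u_!u^*$. The Tate condition is preserved by duality and by perverse truncation. The first assertion follows.

Finally, consider the cone of $\BQ_M\to\IC_M[-2n]$. On a stratum of codimension $2c$, its cohomology lies in even degrees $<2c$, by Lemma \ref{lem:IC} (ii). So the cone lies in perverse degrees $\leq 2n-2$, which gives the second assertion.
\end{proof}

We write $I^{p,q}$ for Deligne's bigrading of a mixed Hodge structure. It is exact and compatible with tensor products.

\begin{lem}\label{lem:perv}
Let $E\in\MHM(M)$ be a Tate complex. Then $I^{p,q}H^\ell(M,E)=0$ when $\ell+p-q$ is odd. The monodromy filtration of $\sigma$ on $H^*(M,E)$ is
\[
N^t_\sigma H^*(M,E)=\bigoplus_{\ell+p-q\geq2t}I^{p,q}H^\ell(M,E).
\]
\end{lem}

\begin{proof}
Let $V_t$ be the sum of the spaces $I^{p,q}H^\ell(M,E)$ with $\ell+p-q=2t$. Then $\sigma V_t\subset V_{t+2}$. For the second assertion we must show that $\sigma^t:V_{-t}\to V_t$ is bijective for $t\geq0$.

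If $E=\nu_*\IC_Z(-k)$ with $\dim Z=2m$, then $\ell+p-q=2(p'-m)$ on $\IH^{p',q'}(Z)(-k)$. So both assertions follow from Lemma \ref{lem:IC} (i). They pass to direct summands, and hence hold for simple $E$.

In general we use induction on the length. In the long exact sequence of an extension, the connecting maps preserve $(p,q)$ and raise $\ell$ by one. They vanish by parity, and the five lemma concludes.
\end{proof}

\begin{prop}\label{prop:sigma}
For a Tate complex $K$, we have
\[
m_\sigma^{j-n,\,i+j}(K)=\sum_s\ \sum_{p-q=j-i-s}h^{p,q}\left(\Gr_S^sH^{i+j}(M,K)\right).
\]
\end{prop}

\begin{proof}
Use the tower of Lemma \ref{lem:tower} (i), whose terms are Tate complexes. We have
\[
H^d(M,E_w)=\bigoplus_\ell H^\ell(M,\pH^{d-\ell}(E_w)),
\]
and $N_\eta$ is the filtration by $\ell$. By Lemma \ref{lem:perv}, on the component of type $(p,q)$ we have
\[
N_\sigma^t=N_\eta^{2t-p+q}=N_\eta^{2t-p+q-1}.
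\]
The maps in (\ref{wc}) preserve Hodge types. So the same equalities hold on the $(p,q)$-component of $\Gr^WH^d(M,K)$, and there $\Gr^t_{N_\sigma}=\Gr_{N_\eta}^{2t-p+q}$. By (\ref{SN}), this is the $(p,q)$-component of $\Gr^W\Gr^s_S$, where $d-2n+s=2t-p+q$. For $t=j-n$ and $d=i+j$, this relation reads $p-q=j-i-s$.
\end{proof}

\section{Isotropic classes and Proof of Theorem \ref{thm1}}\label{sec3}

Let $M$ and $K$ be as in Theorem \ref{thm1}.

\subsection{Polarized families}\label{sec:fam}
We use the deformation theory of Bakker--Lehn \cite{BL}. The Beauville--Bogomolov--Fujiki form $q_M$ on $H^2(M,\BC)$ is non-degenerate. By the Fujiki relation, $q_M(\gamma)=0$ if and only if $\gamma^{2n}=0$. In particular $L$ and $\sigma$ are isotropic. Also $b_2(M)\geq4$, since $\sigma,\overline\sigma,L,\eta$ are linearly independent.

The locally trivial deformation space of $M$ is smooth. Its period map to the quadric $q_M=0$ is a local isomorphism \cite[Proposition 5.5]{BL}. Inside a Hilbert scheme, the locally trivial deformations of $M$ form an algebraic locus \cite[Section 8]{BL}.

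Hence for each ample class $\eta$ there is a projective morphism $\varphi:\CM\to T$ onto a smooth algebraic variety, together with a ball $\Delta\subset T$ centered at a point $0$, such that:
\begin{enumerate}
\item[(i)] $M_0=M$, and $\varphi$ is locally trivial over $\Delta$;
\item[(ii)] the periods $[\sigma_z]$, $z\in\Delta$, fill a neighborhood of $[\sigma]$ in the quadric of $\eta^\perp$.
\end{enumerate}
After an \'etale base change, the closure of each stratum of $M$ deforms along its own closed subvariety of $\CM$. Thus every locally closed union of strata extends to $\CM$.

The strata of $\varphi^{-1}(\Delta)$ form a Whitney stratification, and they are smooth over $\Delta$. By Thom's isotopy lemma, $\varphi^{-1}(\Delta)\simeq M\times\Delta$ as stratified spaces. The same argument applies to any locally trivial family over a disc, which justifies the remark on deformations in Theorem \ref{thm1} (a).

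Let $\CE\subset D^b\MHM(\CM)$ consist of the complexes which, over $\Delta$, are constructible along the strata. It is stable under the operations that define natural complexes, and under taking subquotients of perverse cohomology. Let $r=\dim T$. The inclusion $\iota_z:M_z\hookrightarrow\CM$, $z\in\Delta$, is transversal to the strata. So on $\CE$ we have
\[
\iota_z^!\simeq\iota_z^*[-2r](-r),
\]
and $\iota_z^*[-r]$ is perverse $t$-exact. In particular, $\iota_z^*$ takes pure objects of $\CE$ to pure objects of the same weight.

Now apply to $\BQ_\CM$ the operations that define $K$, with truncations shifted by $r$ and duality twisted by $[-2r](-r)$. This gives $\CK\in\CE$ with $\iota_0^*\CK\simeq K$. The tower of $\CK$ from Lemma \ref{lem:tower} (i) lies in $\CE$, so it restricts to a weight tower on each $M_z$.

\subsection{Isotropic classes}
We introduce a topological counterpart of $m_\gamma^{t,d}$. By the perverse spectral sequence of $K$ on $M$, the space $\Gr_S^{2n-a}H^d(M,K)$ is a subquotient of $H^{d-a}(M,\pH^a(K))$. The monodromy filtration of $\gamma$ on $H^*(M,\pH^a(K))$ induces a filtration on this subquotient. Let $e_\gamma^{t,d}(K)$ be the dimension of its $t$-th graded piece, summed over all $a$. Lemmas \ref{lem:tate} and \ref{lem:perv} and Proposition \ref{prop:sigma} give
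\begin{equation}\label{em}
e_\sigma^{t,d}(K)=m_\sigma^{t,d}(K).
\end{equation}

\begin{prop}\label{prop:iso}
The numbers $m_\gamma^{t,d}(K)$ and $e_\gamma^{t,d}(K)$ do not depend on the choice of a nonzero isotropic class $\gamma\in H^2(M,\BC)$.
\end{prop}

\begin{proof}
Fix an ample class $\eta$, and take the family and the tower of Section \ref{sec:fam}. Consider the graded spaces
\begin{equation}\label{spaces}
H^2(M,\BC),\qquad H^*(M,E_w),\qquad H^*(M,\pH^a(K)).
\end{equation}
Let $G$ be the algebraic group of tuples of graded automorphisms of these spaces that respect the following data:
\begin{itemize}
\item the cup product of the first space with the others;
\item the differentials (\ref{wc});
\item the subspaces defining the subquotients $\Gr_S^{2n-a}H^d(M,K)$.
\end{itemize}
An element $g\in G$ carries the filtrations of $\gamma$ to those of $g\gamma$. Hence $m_\gamma^{t,d}(K)$ and $e_\gamma^{t,d}(K)$ are $G$-invariant functions of $\gamma$.

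For $z\in\Delta$, parallel transport identifies the spaces (\ref{spaces}), with all these data, with their counterparts on $M_z$. This gives them new mixed Hodge structures, compatible with the data. Let $\theta_z$ act by $p-q$ on $I^{p,q}$ for these structures. Then $\theta_z\in\mathrm{Lie}(G)$.

On $H^2(M,\BC)$, the operator $\theta_z$ is a nonzero multiple of
\[
\sigma_z\wedge\overline\sigma_z\in\textstyle\bigwedge^2\eta^\perp=\mathfrak{so}(\eta^\perp).
\]
By (ii), the planes $\langle\mathrm{Re}\,\sigma_z,\mathrm{Im}\,\sigma_z\rangle$ fill an open set of real planes in $\eta^\perp$. So these operators span $\mathfrak{so}(\eta^\perp)$, and both functions are invariant under $\mathrm{SO}(\eta^\perp)$.

The two functions were defined independently of $\eta$ and of the tower. We may therefore repeat the argument with the ample class $\eta+L$. The subalgebra $\mathfrak{so}(\eta^\perp)\subset\mathfrak{so}(H^2(M,\BC))$ is maximal, because the quotient is the irreducible representation $\eta^\perp$ of dimension $\geq3$. Hence $\mathrm{SO}(\eta^\perp)$ and $\mathrm{SO}((\eta+L)^\perp)$ generate $\mathrm{SO}(H^2(M,\BC))$. This group acts transitively on the nonzero isotropic classes.
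\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By (\ref{Pm}), (\ref{em}), and Proposition \ref{prop:iso}, we have
\[
\ph^{i,j}(\pi,K)=m_L^{j-n,\,i+j}(K)=m_\sigma^{j-n,\,i+j}(K)=e_\gamma^{j-n,\,i+j}(K)
\]
for every nonzero $\gamma\in H^2(M,\BC)$ with $\gamma^{2n}=0$. Proposition \ref{prop:sigma} evaluates the third term, which proves (b). The last term involves only the stratified topological space $M$ and the complex of sheaves underlying $K$. The operations defining that complex commute with homeomorphisms that preserve strata. This proves (a). \qed

\section{Hamiltonian vector fields and Proof of Theorem \ref{thm2}}\label{sec4}

Now $M$ is any projective symplectic variety with a Lagrangian fibration.

\subsection{Equivariant hypercovers}\label{sec:hyper}
Call a projective $M$-scheme $f:X\to M$ \emph{equivariant} if it is equipped with an $\CO_M$-linear map $T_M\to f_*T_X$ that lifts vector fields. Morphisms are required to respect the lifts. This structure passes to disjoint unions and fiber products. In characteristic zero it passes to reductions and normalizations. It also passes to functorial resolutions \cite[Corollary 4.7]{GKK}. So Deligne's construction \cite[Section 6.2]{De} gives a hypercover $f_\bullet:X_\bullet\to M$ by smooth projective equivariant schemes, in which $X_0$ is a resolution of $M$.

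The six operations on mixed Hodge modules have an $\infty$-categorical lift \cite{Tu}. We can therefore form the total complex $K^{(r)}$ of the objects $Rf_{k*}\BQ_{X_k}$, $0\leq k\leq r$, along the face maps. It has a weight tower with $E_{-k}=Rf_{k*}\BQ_{X_k}[-k]$.

By cohomological descent, the cone of $\BQ_M\to K^{(r)}$ lies in degrees $\geq r$. Since $\MHM(M)$ has finite cohomological dimension, $\BQ_M$ is a direct summand of $K^{(r)}$ for $r\gg0$. Consequently, for every $\gamma\in H^2(M,\BC)$, the filtration $N_\gamma$ on $\Gr^WH^*(M,\BC)$ is induced by the monodromy filtrations of $\gamma$ on the terms of the complex $H^*(X_\bullet,\BC)$.

We use the same letter for a class on $M$ and for its pullbacks to the $X_k$.

\begin{prop}\label{prop:ham}
There are a symplectic form $\tau$ on $M$ and graded ring automorphisms $g$ of the $H^*(X_k,\BC)$, commuting with the face maps, such that $g(L)=\tau$.
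\end{prop}

\begin{proof}
A symplectic form $\rho$ on $M$ gives a Poisson structure, hence a map $\Omega^1_M\to T_M$. A class $a\in H^1(M,\Omega_M^1)$ thus determines compatible classes in $H^1(X_k,T_{X_k})$. Contraction with them defines derivations $D^\rho_a$ of the rings $H^*(X_k,\BC)$. They have type $(-1,1)$ and commute with the face maps. With suitable sign conventions,
\begin{equation}\label{der}
D_a^\rho(\rho)=a,\qquad D_a^\rho(b)=\{a,b\}_\rho\quad\text{for } b\in H^1(M,\Omega^1_M).
\end{equation}
Here $\{a,b\}_\rho\in H^2(M,\CO_M)=H^{0,2}(M)$ is the cup product followed by the Poisson pairing. It is symmetric in $a$ and $b$. The identities (\ref{der}) hold on $X_0$, where they can be checked on cocycles over $M_{\mathrm{reg}}$. They follow on $X_k$ by pullback.

We view $L$ and $\eta$ as Chern classes in $H^1(M,\Omega^1_M)$. If $\pi$ is Lagrangian for $\rho$, then the Poisson pairing vanishes on $\pi^*\Omega^1_B$, and so $\{L,L\}_\rho=0$.

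Define $\tau\in H^{2,0}(M)$ by $\overline\tau=\{\eta,L\}_\sigma$. We first show that $\tau$ is symplectic. The derivation $D_L^\sigma$ sends $\sigma$ to $L$ and $\eta$ to $\overline\tau$, and it kills $L$ and $\overline\tau$. Put
\[
a_k=\int_{X_0}L^k\eta^k\sigma^{n-k}\overline\tau^{n-k},\qquad 0\leq k\leq n.
\]
For $k<n$, the class $L^k\eta^{k+1}\sigma^{n-k}\overline\tau^{n-k-1}$ has type $(2n+1,2n-1)$, so it vanishes on $X_0$. Applying $D_L^\sigma$ gives
\[
(k+1)a_k+(n-k)a_{k+1}=0.
\]
Since $a_n>0$, we get $a_0\neq0$. Thus $\tau^n$ is a nonzero section of $\omega_M\simeq\CO_M$, and $\tau$ is symplectic.

Let $\overline D$ be the complex conjugate of $D_\eta^\sigma$. Then $\overline D(L)=\tau$, and $\overline D(\tau)=0$ for reasons of type. Applying $\overline D$ to $L^{n+1}=0$ gives $L^n\tau=0$. Let $F$ be a general fiber of $X_0\to B$ and let $\omega$ be a K\"ahler class on $X_0$. If $n\geq2$, we obtain $\int_F\tau\overline\tau\,\omega^{n-2}=0$, so that $\tau|_F=0$. For $n=1$ this vanishing is automatic.

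Hence $\pi$ is Lagrangian for $\tau$, and (\ref{der}) gives $D_L^\tau(\tau)=L$ and $D_L^\tau(L)=0$. The automorphism $g=\exp(-D_L^\tau)\circ\exp(\overline D)$ satisfies
\[
g(L)=\exp(-D_L^\tau)(L+\tau)=\tau.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Section \ref{sec:hyper} and Proposition \ref{prop:ham}, we have $m_L^{t,d}(\BQ_M)=m_\tau^{t,d}(\BQ_M)$. Part (a) follows from (\ref{Pm}) and from Proposition \ref{prop:sigma}, applied to the symplectic form $\tau$.

For (b), multiply (\ref{formula}) by $j-i=s+p-q$ and sum over $i+j=d$. The terms $p-q$ cancel by Hodge symmetry, which leaves
\[
\sum_{i+j=d}(j-i)\,\ph^{i,j}(\pi,\BQ_M)=\sum_s s\cdot\dim\Gr_S^sH^d(M,\BQ).
\]
Only $s\geq0$ occurs, since $\BQ_M$ lies in perverse degrees $\leq2n$. So the symmetry forces $S^1H^d(M,\BQ)=0$. By Lemma \ref{lem:tate}, $S^1H^d(M,\BQ)$ is the kernel of $H^d(M,\BQ)\to\IH^d(M,\BQ)$. By Weber's theorem \cite{We}, this kernel is $W_{d-1}H^d(M,\BQ)$. Thus $H^d(M,\BQ)$ is pure.

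Conversely, if $H^d(M,\BQ)$ is pure, then $S^1=0$. In that case (\ref{formula}) reads $\ph^{i,j}=h^{i,j}$, which is symmetric. \qed

\subsection{Two examples}\label{sec:ex}
The first example shows that the border of the perverse diamond, computed for intersection cohomology in \cite[Theorem 0.1 (b)]{FSY}, is different for ordinary cohomology.

O'Grady's singular sixfold attached to a general principally polarized abelian surface has a Lagrangian fibration over $|2\Theta|=\BP^3$. By \cite{MRS}, it has a quasi-\'etale double cover $Y$ which is birational to a manifold of $K3^{[3]}$-type. The singularities of $Y$ are $256$ cones over the incidence variety in $\BP^3\times\BP^3$. Thus $Y$ is primitive symplectic, and Stein factorization gives it a Lagrangian fibration $\pi$.

The link of each singular point has $H^1=0$ and $H^2=\BQ(-1)$. So $\pt_{\leq2}\BQ_Y=0$, and $\pH^3(\BQ_Y)$ is a sum of $256$ skyscraper sheaves $\BQ(-1)$. The local cohomology sequence gives
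\[
S^3H^3(Y,\BQ)=\mathrm{Coker}\left\{H^2(Y_{\mathrm{reg}},\BQ)\to\BQ(-1)^{256}\right\},\qquad S^4H^3(Y,\BQ)=0.
\]
As $Y$ is terminal, it is isomorphic in codimension one to the manifold of $K3^{[3]}$-type. Hence $b_2(Y_{\mathrm{reg}})=23$, and (\ref{formula}) yields
\[
\ph^{0,3}(\pi,\BQ_Y)\geq233.
\]
On the other hand, $\Gr_F^0H^3(Y)=H^3(Y,\CO_Y)=0$, and therefore also $\Gr_F^3H^3(Y)=0$.

The second example concerns torsion coefficients. Take general polarized $K3$ surfaces with $H^2=2$ and $H'^2=8$. Consider the Beauville--Mukai systems $M$ and $M'$ with Mukai vectors $(0,2H,1)$ and $(0,H',1)$. Both are manifolds of $K3^{[5]}$-type, fibered over $\BP^5$ with Jacobians as general fibers. Their integral cohomology is torsion-free \cite{Ma}.

Let $L$ be the pullback of the hyperplane class. An integral class $x$ of degree two restricts to a multiple of the principal polarization on a general fiber \cite{SY}. By the Fujiki relation $\int x^5L^5=5!\,(x,L)^5$, this multiple is the Beauville--Bogomolov pairing $(x,L)$. In the Mukai lattice, $(x,L)=\pm r$ for $x=(r,c,s)$. We have $r=2H\cdot c$ on $M$, and $r=H'\cdot c$ on $M'$. So $(x,L)$ is always even on $M$, and it takes the value $1$ on $M'$.

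Over any coefficient field, $\ph^{2,0}$ is the rank of the restriction of $H^2$ to a general fiber. With $\BF_2$-coefficients it therefore equals $0$ for $M$ and $1$ for $M'$.

\begin{thebibliography}{dCM2}

\bibitem[BL]{BL} B. Bakker and C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).

\bibitem[Bo]{Bo} M. V. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

\bibitem[dCM1]{dCM1} M. A. de Cataldo and L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[dCM2]{dCM2} M. A. de Cataldo and L. Migliorini, \emph{The perverse filtration and the Lefschetz hyperplane theorem}, Ann. of Math. 171 (2010).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

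\bibitem[FSY]{FSY} C. Felisetti, J. Shen, and Q. Yin, \emph{On intersection cohomology and Lagrangian fibrations of irreducible symplectic varieties}, arXiv:2108.02464.

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. 478 (1996).

\bibitem[GKK]{GKK} D. Greb, S. Kebekus, and S. J. Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. 146 (2010).

\bibitem[HM]{HM} D. Huybrechts and M. Mauri, \emph{Lagrangian fibrations}, arXiv:2108.10193.

\bibitem[Ka]{Ka} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

\bibitem[KaS]{KaS} D. Kaplan and T. Schedler, \emph{Crepant resolutions of stratified varieties via gluing}, arXiv:2311.07539.

\bibitem[KeS]{KeS} S. Kebekus and C. Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. 34 (2021).

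\bibitem[Ma]{Ma} E. Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007).

\bibitem[MRS]{MRS} G. Mongardi, A. Rapagnetta, and G. Sacc\`a, \emph{The Hodge diamond of O'Grady's six-dimensional example}, Compos. Math. 154 (2018).

\bibitem[Sa1]{Sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem[Sa2]{Sa2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem[Sc]{Sc} C. Schnell, \emph{Hodge theory and Lagrangian fibrations on holomorphic symplectic manifolds}, arXiv:2303.05364.

\bibitem[SY]{SY} J. Shen and Q. Yin, \emph{Topology of Lagrangian fibrations and Hodge theory of hyper-K\"ahler manifolds}, Duke Math. J. 171 (2022).

\bibitem[Ti1]{Ti1} B. Tighe, \emph{The Looijenga--Lunts--Verbitsky algebra for primitive symplectic varieties with isolated singularities}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025).

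\bibitem[Ti2]{Ti2} B. Tighe, \emph{Symmetries and vanishing theorems for symplectic varieties}, arXiv:2410.07515.

\bibitem[Tu]{Tu} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

\bibitem[We]{We} A. Weber, \emph{Pure homology of algebraic varieties}, Topology 43 (2004).

\bibitem[Xi]{Xi} Z. Xin, \emph{Perverse-Hodge complexes for Lagrangian fibrations and symplectic resolutions}, arXiv:2503.14890.

\end{thebibliography}

\end{document}
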